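\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The range of striped minimizers in the Kohn--M\"uller model for martensitic phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kohn--M\"uller model for twinned martensite in contact with austenite,
$$\EE(u)=\beta\|u(0,\cdot)\|^2_{H^{1/2}}+\int_0^L\!dx\int_0^h\!dy\,\Big(u_x^2+\frac\e2|u_{yy}|\Big),\qquad |u_y|=1 .$$
Giuliani and M\"uller proved that its minimizers are periodic laminates if $\sigma=\beta(L/\e)^{1/3}$ and $\e L^2/h^3$ are both small enough. We extend this to the largest possible range. There is a universal $\sigma_*$ such that, for small $\e L^2/h^3$, all minimizers are periodic laminates if $\sigma<\sigma_*$, and none is if $\sigma>\sigma_*$. We prove that $0.171<\sigma_*<0.244$, and that for $\sigma\le0.108$ no condition on $h$ is needed. We also compute exactly the threshold for local minimality: it is $\sigma_c=(7\pi^2\zeta(3)/2^{13}G^4)^{1/3}\approx0.2433$, where $G$ is Catalan's constant. Whether $\sigma_*=\sigma_c$ is left open.
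\end{abstract}

\section{Introduction}

When a short range interaction favors a uniform state and a long range one penalizes it, ground states tend to be modulated. Variational estimates often identify the scale of the modulation, but exact periodicity in more than one dimension is much harder to prove. It has been established for certain functionals with perimeter and repulsion terms \cite{DR}, and calibration arguments have recently been used for Ohta--Kawasaki and Yukawa energies \cite{Cal}.

For the Kohn--M\"uller model \cite{KM,KM94}, exact periodicity was proved by Giuliani and M\"uller \cite{GM}. They combined reflection positivity with a decomposition into good and bad strips. Their theorem is perturbative, and it does not say at which stiffness of the austenite straight twins stop being optimal. The later work on this model that we know of concerns scaling laws, for example at low volume fraction \cite{CZ} or in general domains \cite{CM}.

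Here we give a non-perturbative proof of periodicity and locate the transition within a factor $1.42$. We bound the energy of the austenite in terms of a nonlocal perimeter with a compactly supported kernel. We then control the rate at which this perimeter can change inside the martensite. No decomposition into strips is needed.

\section{Definition of the model and main results}

Let $\beta,\e,L,h>0$. As in \cite{GM}, we consider
\begin{equation}\label{model}
\EE(u)=\beta\|u_0\|^2_{H^{1/2}}+\int_0^L\!dx\int_0^h\!dy\,\Big(u_x^2+\frac\e2|u_{yy}|\Big),\qquad u_0=u(0,\cdot),
\end{equation}
where $\|v\|^2_{H^{1/2}}=4\pi^2\sum_{n\in\mathbb Z}|n||\hat v(n)|^2$ and $\hat v(n)=h^{-1}\int_0^hv(y)e^{-2\pi iny/h}dy$. A function $u$ is \emph{admissible} if it is $h$-periodic in $y$, has finite energy, and satisfies $|u_y|=1$ a.e. Minimizers exist \cite{KM94,GM}.

A \emph{sawtooth} is a periodic Lipschitz function with slopes $\pm1$ and finitely many corners per period. The intervals between consecutive corners are its \emph{twins}. If $u$ is admissible, $u(x,\cdot)$ is $1$-Lipschitz for every $x$. For a.e.\ $x$ it is a sawtooth, with $N(x)$ corners. We put
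$$M(u)=\operatorname*{ess\,inf}_xN(x),\qquad F(u)=\int_0^L\!\!\int_0^hu_x^2+\e\int_0^L\big(N(x)-M(u)\big)dx .$$
Thus $M(u)$ is a positive even integer, and
\begin{equation}\label{split}
\EE(u)=\beta\|u_0\|^2_{H^{1/2}}+\e LM(u)+F(u).
\end{equation}

For even $M$, the laminate $w_M(y)=\int_0^y\operatorname{sign}\sin(\pi Mz/h)\,dz$ has energy
$$E_{1D}(M)=\frac{\beta c_0h^2}{M}+\e LM,\qquad c_0=\frac{14\zeta(3)}{\pi^2}.$$
We call $u$ an \emph{optimal laminate} if $u=\mathrm{const}+w_{M^*}(y-y_0)$, where $M^*$ minimizes $E_{1D}$ among the positive even integers. Over the positive reals, $E_{1D}$ is minimized by $\bar M=h(\beta c_0/\e L)^{1/2}$. With $\bar a=h/\bar M$ and $\sigma=\beta(L/\e)^{1/3}$ we have
\begin{equation}\label{param}
\frac{\beta^2\bar a}{\e}=\Big(\frac{\sigma^3}{c_0}\Big)^{1/2},\qquad \bar M^2=c_0\,\sigma\Big(\frac{\e L^2}{h^3}\Big)^{-2/3}.
\end{equation}

Kohn and M\"uller \cite{KM} predicted laminates for $\sigma\ll1$ and branching for $\sigma\gg1$. Conti \cite{C06} proved the corresponding scaling law: up to constant factors, $\min\EE/(hL)$ equals $\min\{(\e\beta/L)^{1/2},(\e/L)^{2/3}\}$ when $\bar M\gtrsim1$. Theorem 1 of \cite{GM} states that every minimizer is an optimal laminate if $\sigma$ and $\e L^2/h^3$ are below unspecified small constants.

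Let $G=\sum_{n\ge0}(-1)^n(2n+1)^{-2}$ be Catalan's constant, and define
\begin{align*}
\kappa_0&=\frac{\pi^2}{56(2+\log2)\zeta(3)}\approx0.05444,&\sigma_0&=(c_0\kappa_0^2)^{1/3}\approx0.1716,\\
\kappa_c&=\frac{\pi^2}{128\,G^2}\approx0.09190,&\sigma_c&=(c_0\kappa_c^2)^{1/3}\approx0.2433 .
\end{align*}
Our main result extends the theorem of \cite{GM} up to the transition.

\begin{theorem}\label{T1}
There is a universal constant $\sigma_*\in[\sigma_0,\sigma_c]$ with the following properties.

(i) For every $\sigma_1<\sigma_*$ there is $\eta>0$ such that, if $\sigma\le\sigma_1$ and $\e L^2/h^3\le\eta$, every minimizer of \eqref{model} is an optimal laminate.

(ii) For every $\sigma>\sigma_*$ there is $\eta>0$ such that, if $\e L^2/h^3\le\eta$, then $\min\EE\le(1-\eta)E_{1D}(M^*)$. In this case no minimizer is independent of $x$.
\end{theorem}

The lower bound on $\sigma_*$ comes from an estimate that holds for all $h$. Let $M_-$ be the largest even integer not exceeding $\max\{2,\bar M\}$.

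\begin{theorem}\label{T2}
Suppose that $\lambda:=\big(\beta^2h/(\kappa_0\e M_-)\big)^{1/2}<1$. Then every admissible $u$ satisfies
$$\EE(u)\ge E_{1D}(M^*)+(1-\lambda)F(u),$$
and the minimizers are exactly the optimal laminates. In particular this holds for all $h$ if $\sigma\le0.108$.
\end{theorem}

The upper bound on $\sigma_*$ comes from the exact threshold for local minimality.

\begin{theorem}\label{T3}
Let $M$ be a positive even integer.

(i) If $\beta^2h/M<\kappa_c\e$, there is $\eta>0$ such that $\EE(u)\ge\EE(w_M)$ for all admissible $u$ with $\|u-w_M\|_\infty\le\eta$. Equality holds only for translates of $w_M$.

(ii) If $\beta^2h/M>\kappa_c\e$, there are admissible functions of lower energy arbitrarily close to $w_M$ in $L^\infty$.
\end{theorem}

By \eqref{param}, for $M=\bar M$ the threshold in Theorem \ref{T3} is $\sigma=\sigma_c$.

\medskip\noindent\textbf{Remarks.}
(1) We expect that $\sigma_*=\sigma_c$, but we have not proved it. Our results do not exclude that, for some $\sigma\in(\sigma_0,\sigma_c)$, the laminate is a local minimizer and not a global one.

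(2) The proof also gives the lower bound of \cite{C06} with explicit constants and for all values of the parameters:
\begin{equation}\label{conti}
\frac{\EE(u)}{hL}\ge\min\Big\{2\sqrt{c_0}\,\Big(\frac{\e\beta}L\Big)^{1/2},\ 1.08\,\Big(\frac\e L\Big)^{2/3}\Big\}.
\end{equation}

(3) Several ideas are borrowed. The balance of the austenite energy against the geometric mean of the strain energy and the excess surface energy comes from \cite{GM}. The Fourier transform of our kernel is a one-sided approximation of Beurling--Selberg type. It is obtained by integrating over a parameter, as in \cite{CV}, and used as in the linear programming bounds of \cite{CK}. Comparisons between local and nonlocal perimeters on a line appear in \cite{GR,DR}. Inequality \eqref{equi} below is a form of the equipartition of energy in \cite{KM94}.

\medskip
The proofs proceed in steps. Section \ref{S3} and the Appendix treat one-dimensional profiles. Section \ref{S4} contains the main estimate and proves Theorem \ref{T2}. Section \ref{S5} proves Theorem \ref{T3}, and Section \ref{S6} proves Theorem \ref{T1}.

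\section{Proof of the main results: first step}\label{S3}

We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(0,h)$. Let $\Lambda$ be the Fourier multiplier with symbol $|\xi|$, $\xi\in\frac{2\pi}h\mathbb Z$, and set
$$Q(v)=(v,\Lambda v)=\frac1{2\pi}\|v\|_{H^{1/2}}^2 .$$
Define
$$k(r)=\int_{|r|}^1\frac{1-t}{\sin\pi t}\,dt\quad\text{for }|r|\le1,\qquad k(r)=0\quad\text{for }|r|\ge1 .$$
The function $\theta/\sin\pi\theta$ increases on $(0,1)$, and $\sin\pi t\ge\pi t(1-t)$. Hence
\begin{equation}\label{kprop}
k\text{ is convex on }(0,\infty),\qquad0\le-k'(r)\le\frac1{\pi r}.
\end{equation}
Put $q=\int_0^1k$. An integration by parts and the symmetry $t\mapsto1-t$ give
\begin{equation}\label{moments}
q=\int_0^1\frac{t(1-t)}{\sin\pi t}\,dt=2\int_0^1\frac{t^2(1-t)}{\sin\pi t}\,dt=4\int_0^1r\,k(r)\,dr .
\end{equation}

For $\delta\in[0,1]$ let $k_\delta(r)=k(|r|+\delta)$ and $\tau_\delta=4\int_0^\infty rk_\delta(r)dr$, so that $\tau_0=q$. For a periodic Lipschitz function $v$ we introduce the nonlocal perimeter
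$$P_\delta(v)=\int_0^hdy\int_\R dt\;k_\delta(y-t)\big(1-v'(y)v'(t)\big).$$

\begin{lemma}\label{L1}
Every $h$-periodic Lipschitz function $v$ satisfies $Q(v)+P_0(v)\ge2qh$. Equality holds for a sawtooth whose twins all have length $1$.
\end{lemma}

\begin{proof}
We show in the Appendix that $\hat k(\xi)=\int k(r)e^{-i\xi r}dr$ satisfies $\hat k(\xi)\le1/|\xi|$, with equality at the odd multiples of $\pi$. Since $v'$ has mean zero, Parseval's identity gives
$$Q(v)\ge(v',k*v')=2qh-P_0(v).$$
If all twins have length $1$, the spectrum of $v'$ consists of odd multiples of $\pi$.
\end{proof}

Now let $v$ be a sawtooth with corners $y_1,\dots,y_N$, and let $s=v'$. For $r>0$ define
$$\chi_j^+(r)=\mathbf 1\{s(y_j+r)=s(y_j-)\},\qquad\chi_j^-(r)=\mathbf 1\{s(y_j-r)=s(y_j+)\},$$
and let $Z=\sum_j(\chi_j^++\chi_j^-)$. Thus $Z(r)$ counts how often the variant on one side of a corner reappears at distance $r$ on the other side.

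\begin{lemma}\label{L2}
Let $\mathcal K(r)=\int_r^\infty k$. For every real $M$,
\begin{equation}\label{count}
P_\delta(v)-\tau_\delta M=4\int_0^\infty\mathcal K(r+\delta)\big(N-M-Z(r)\big)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $P_\delta(v)=4\int_0^\infty k_\delta(r)d(r)\,dr$, where
$$d(r)=\big|\{y\in[0,h):s(y)\ne s(y+r)\}\big| .$$
If $(y,y+r)$ contains $n$ corners, then $\mathbf 1\{s(y)\ne s(y+r)\}=n-2\lfloor n/2\rfloor$. Exactly $\lfloor n/2\rfloor$ of these corners satisfy $s(y_j-)=s(y+r)$. Likewise, exactly $\lfloor n/2\rfloor$ of them satisfy $s(y_j+)=s(y)$. Integrating in $y$ gives $d(r)=Nr-\int_0^rZ$. An integration by parts yields \eqref{count}.
\end{proof}

For $w_M$ with $h=M$, $Z$ vanishes on $(0,1)$. The two lemmas then give $Q(w_M)=qh$. The Fourier series of $w_M$ gives $Q(w_M)=8\pi^{-3}h\sum_{n\ge1,\,n\text{ odd}}n^{-3}$. Therefore
$$q=\frac{7\zeta(3)}{\pi^3},\qquad c_0=2\pi q .$$

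For any sawtooth with $M=h$ corners, the lemmas give $Q(v)\ge qh$. Equality forces $Z=0$ a.e.\ on $(0,1)$. Then no twin is shorter than $1$, so all twins have length $1$. After scaling, we recover the one-dimensional result of \cite{GM}: if $v$ is a sawtooth with $M$ corners, then
\begin{equation}\label{1D}
\|v\|_{H^{1/2}}^2\ge c_0h^2/M,\quad\text{with equality only for translates of }w_M .
\end{equation}

\section{Proof of the main results: second step}\label{S4}

\subsection{Differentiation in $x$}

For a sawtooth $v$, let $\Pi_v$ be the orthogonal projection of $L^2(0,h)$ onto the functions that are constant on each twin of $v$.

An admissible $u$ belongs to $H^1(0,L;L^2(0,h))$, and we write $u(x)=u(x,\cdot)$. We call $x\in(0,L)$ \emph{regular} if $u(x)$ is a sawtooth and $x'\mapsto u(x')$ is differentiable in $L^2$ at $x$. Almost every $x$ is regular.

\begin{lemma}\label{L3}
Let $A$ be a Fourier multiplier whose symbol is real, even and bounded in absolute value by $2|\xi|$. On the set of $1$-Lipschitz periodic functions, $v\mapsto(v,Av)$ is Lipschitz for the $L^2$ norm, with constant $4\sqrt h$. At every regular $x$,
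$$\frac d{dx}\big(u(x),Au(x)\big)=2\big(\Pi_{u(x)}Au(x),\,u_x(x)\big).$$
\end{lemma}

\begin{proof}
The first claim follows from $(v,Av)-(\tilde v,A\tilde v)=(A(v+\tilde v),v-\tilde v)$ and $\|Av\|_2\le2\|v'\|_2$.

Let $x$ be regular and $x'\to x$. Then $u_y(x')\rightharpoonup u_y(x)$ weakly, and $\|u_y(x')\|_2\le\sqrt h=\|u_y(x)\|_2$. So the convergence is strong, and $Au(x')\to Au(x)$ in $L^2$. By the same identity, the derivative equals $2(Au(x),u_x(x))$.

On a twin of $u(x)$ with slope $+1$, the function $u(x')-u(x)$ is nonincreasing in $y$. Divide by $x'-x$ and let $x'\to x$ from either side. We find that $u_x(x)$ is both nonincreasing and nondecreasing on this twin. Twins of slope $-1$ are treated in the same way. Hence $u_x(x)=\Pi_{u(x)}u_x(x)$.
\end{proof}

We have $P_\delta(v)=h\int_\R k_\delta-(v,A_\delta v)$, where $A_\delta v=-(k_\delta*v')'$. Lemma \ref{L3} applies to $A_\delta$. Indeed, its symbol is $\xi^2\hat k_\delta(\xi)$, and for $\xi>0$
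$$0\le\xi\hat k_\delta(\xi)=2\int_0^\infty|k_\delta'(r)|\sin\xi r\,dr\le2\int_0^{\pi/\xi}\frac{\sin\xi r}{\pi r}\,dr\le2 ,$$
because $|k_\delta'|$ is nonincreasing and satisfies the bound in \eqref{kprop}.

\subsection{The force on a twin}

We need two auxiliary functions. Let
$$c(t)=\begin{cases}t^2/2,&0\le t\le1,\\[2pt]1-\dfrac1{2(2t^2-2t+1)},&t\ge1,\end{cases}\qquad I(\omega)=\int_0^\infty\frac{c'(t)}{t+\omega}\,dt .$$
The function $c$ is continuous and increasing. Since $\int_1^\infty t^{-2}(2t^2-2t+1)^{-1}dt=1-\log2$, we have
$$I(0)=\int_0^\infty\frac{c(t)}{t^2}\,dt=1+\tfrac12\log2 .$$
Moreover,
\begin{equation}\label{II}
I(\omega)+I(1/\omega)\le I(0)\qquad\text{for all }\omega>0 .
\end{equation}
To see this, substitute $t\mapsto1/t$ on $(0,1)$:
\begin{align*}
I(\omega)+I(1/\omega)-I(0)&=\omega\int_0^\infty\frac{(t^2-1)\,c'(t)}{t(t+\omega)(1+\omega t)}\,dt\\
&=\omega\int_1^\infty\frac{(t^2-1)\,\big(c'(t)-1/t\big)}{t(t+\omega)(1+\omega t)}\,dt .
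\end{align*}
For $t\ge1$ we have $c'(t)=(2t-1)/(2t^2-2t+1)^2$. This is at most $1/t$, because
$$(2t^2-2t+1)^2\ge1+4t(t-1)=(2t-1)^2\ge t(2t-1).$$

\begin{lemma}\label{L4}
Let $\ell,W>0$. Let $\varphi$ be convex on $(0,\infty)$, vanish for large $r$, and satisfy $0\le-\varphi'(r)\le1/(\pi(r+W))$. Then for every measurable $\chi$ with $0\le\chi\le1$,
$$\Big(\int_0^\infty\big[\varphi(r)-\varphi(r+\ell)\big]\chi\,dr\Big)^2\le\frac\ell\pi\,I\Big(\frac W\ell\Big)\int_0^\infty\big[\varphi(r)+\varphi(r+\ell)\big]\chi\,dr .$$
\end{lemma}

\begin{proof}
We first consider the tent $T_\rho(r)=(\rho-r)_+$ in place of $\varphi$. In the variable $z=\rho-r\in(0,\rho)$, the two brackets are
$$p_-(z)=\min\{z,\ell\},\qquad p_+(z)=z+(z-\ell)_+ .$$
Choose $b\in[0,\rho]$ with $\int p_+\chi=\int_0^bp_+$. Since $p_-/p_+$ is nonincreasing, $\int p_-\chi\le\int_0^bp_-$. A direct computation gives $(\int_0^bp_-)^2=\ell^2c(b/\ell)\int_0^bp_+$. As $c$ is increasing,
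$$\Big(\int p_-\chi\Big)^2\le\ell^2c(\rho/\ell)\int p_+\chi .$$

Now write $\varphi=\int T_\rho\,d\mu(\rho)$, where $\mu=\varphi''\ge0$ and $\mu((\rho,\infty))=-\varphi'(\rho+)$. By the Cauchy--Schwarz inequality in $\rho$, the claimed estimate holds with the constant
$$\int\ell^2c(\rho/\ell)\,d\mu(\rho)=\int_0^\infty\ell\,c'(\rho/\ell)\,\mu((\rho,\infty))\,d\rho\le\frac\ell\pi\,I\Big(\frac W\ell\Big).\qedhere$$
\end{proof}

\begin{lemma}\label{L5}
For every sawtooth $v$ and every $\delta\in[0,1]$,
$$\|\Pi_vA_\delta v\|_2^2\le\frac4\pi\,I(0)\int_0^\infty k_\delta(r)Z(r)\,dr .$$
\end{lemma}

\begin{proof}
Let $s=v'$ and $g=k_\delta*s$. For a twin $J$ of slope $s_J$, put $D_J=s_J\int_Jg'$. Then $\|\Pi_vA_\delta v\|_2^2=\sum_JD_J^2/|J|$. We charge the term $D_J^2/|J|$ to the right endpoint of $J$ if $D_J\ge0$, and to its left endpoint otherwise.

Fix a corner $y_j$ and put $B_j=\int_0^\infty k_\delta(\chi_j^++\chi_j^-)$. Let $\ell$ and $W$ be the lengths of the twins on its left and on its right. By translation and a change of sign, we may assume that $y_j=0$ and that $J=(-\ell,0)$ has slope $+1$. Set $p(r)=k_\delta(r)-k_\delta(r+\ell)\ge0$.

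Since $k_\delta$ is even, the values of $s$ on $J$ do not contribute to $g(0)-g(-\ell)$. Thus
\begin{align*}
D_J&=\int_0^\infty p(r)\big[s(r)-s(-\ell-r)\big]dr\\
&=2\int_0^\infty p(r)\big[\chi_j^+(r)+\chi_j^-(r+\ell)-1\big]dr\le2\int_0^\infty p\,\chi\,dr,
\end{align*}
where $\chi(r)=\chi_j^+(r)\chi_j^-(r+\ell)$. On the other hand,
$$\int_0^\infty\big[k_\delta(r)+k_\delta(r+\ell)\big]\chi(r)\,dr\le B_j .$$
The function $\chi$ vanishes on $(0,W)$. By \eqref{kprop}, we may apply Lemma \ref{L4} to $\varphi=k_\delta(\cdot+W)$ and $\chi(\cdot+W)$. This gives
$$\frac{(D_J)_+^2}{\ell}\le\frac4\pi\,I\Big(\frac W\ell\Big)B_j .$$

The reflection $y\mapsto-y$ shows that the twin on the right charges $y_j$ by at most $\frac4\pi I(\ell/W)B_j$. By \eqref{II}, the total charge of $y_j$ is at most $\frac4\pi I(0)B_j$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{P1}
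Let $u$ be admissible and $M=M(u)$. For $a>0$ put $\lambda_a=(\beta^2a/\kappa_0\e)^{1/2}$. Then
$$\EE(u)\ge\beta c_0\,(2ah-a^2M)+\e LM+(1-\lambda_a)F(u).$$
\end{proposition}

\begin{proof}
Define
$$\Phi(x)=\max_{0\le\delta\le1}\big[P_\delta(u(x))-\tau_\delta M\big].$$
The choice $\delta=1$ shows that $\Phi\ge0$. By Lemma \ref{L3}, $\Phi$ is absolutely continuous. By \eqref{count}, it vanishes at every regular $x$ with $N(x)=M$, and such points exist.

Let $x$ be a regular point at which $\Phi$ is differentiable and $N(x)\ge M$. Let $\delta$ attain the maximum at $x$. If $\delta<1$, the right derivative of \eqref{count} with respect to $\delta$ is nonpositive. This means that
\begin{equation}\label{budget}
\int_0^\infty k_\delta Z\le(N(x)-M)\int_0^\infty k_\delta\le q\,(N(x)-M).
\end{equation}
If $\delta=1$, then $k_\delta=0$ and \eqref{budget} is trivial.

For this fixed $\delta$, the function $x'\mapsto\Phi(x')-P_\delta(u(x'))$ has a minimum at $x$. Lemmas \ref{L3} and \ref{L5}, together with \eqref{budget}, therefore give
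$$|\Phi'(x)|\le2\|u_x(x)\|_2\sqrt{K_0\,(N(x)-M)},\qquad K_0=\frac4\pi I(0)\,q=\frac1{4\pi^2\kappa_0}.$$
We integrate from $0$ to a zero of $\Phi$. Since $\Phi(0)\ge P_0(u_0)-qM$, Lemma \ref{L1} yields the case $a=1$ of
\begin{equation}\label{key}
Q(u_0)\ge q\,(2ah-a^2M)-2\sqrt{K_0a}\int_0^L\|u_x\|_2\sqrt{N-M}\,dx .
\end{equation}
The general case follows by applying this to $a^{-1}u(x,ay)$, whose period is $h/a$.

Finally, $2\int_0^L\|u_x\|_2\sqrt{N-M}\,dx\le\e^{-1/2}F(u)$. Multiply \eqref{key} by $2\pi\beta$ and use \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M=M(u)$. If $M\ge M_-$, take $a=h/M$ in Proposition \ref{P1}. Then $\lambda_a\le\lambda$, and so $\EE(u)\ge E_{1D}(M)+(1-\lambda)F(u)$.

If $M<M_-$, then $M_-\le\bar M$. Take $a=h/M_-$, so that $\beta c_0a^2\ge\e L$. We obtain
\begin{align*}
\EE(u)&\ge E_{1D}(M_-)+(\beta c_0a^2-\e L)(M_--M)+(1-\lambda)F(u)\\
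&\ge E_{1D}(M_-)+(1-\lambda)F(u).
\end{align*}
In both cases the stated inequality follows. A minimizer thus has $F(u)=0$, so it does not depend on $x$. By \eqref{1D}, it is an optimal laminate.

Since $h/M_-<2\bar a$, \eqref{param} shows that $\lambda<1$ whenever $\sigma\le2^{-2/3}\sigma_0=0.1081\ldots$
\end{proof}

For $\sigma\le\sigma_0$, the choice $a=\bar a$ in Proposition \ref{P1} gives
\begin{equation}\label{ideal}
\EE(u)\ge2\beta c_0\bar ah=2hL\,(c_0\beta\e/L)^{1/2}.
\end{equation}
The energy is nondecreasing in $\beta$, and $2\sqrt{c_0\sigma_0}>1.08$. This proves \eqref{conti}.

\section{Local minimality of the laminate}\label{S5}

Dilating $x$, $y$ and $u$ by a common factor leaves $\beta^2h/(M\e)$ unchanged. We may thus assume $h=M$, and we write $w=w_M$. The Fourier series of $w$ gives
$$\Lambda w=-f,\qquad f(y)=\frac2\pi\log\Big|\cot\frac{\pi y}2\Big| .$$
We have $f(y+1)=-f(y)=f(1-y)$. Also $\int_0^1f^2=1$, because $\|\Lambda w\|_2^2=\|w'\|_2^2=h$. Set
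$$m=2\int_0^{1/2}f=\frac{8G}{\pi^2}=0.7424\ldots,\qquad K=\frac\e{(2\pi\beta)^2}.$$
Then $\kappa_c=1/(2\pi^2m^2)$. The hypotheses of parts (i) and (ii) of Theorem \ref{T3} become $K>m^2/2$ and $K<m^2/2$, respectively.

\subsection{Nucleation of a needle}

For small $d>0$, modify $w$ on $[-d/2,1+d/2]$ and on its translates by multiples of $h$. Set
$$w^d(y)=\begin{cases}y+d,&-d/2\le y\le(1-d)/2,\\1-y,&(1-d)/2\le y\le(1+d)/2,\\y-d,&(1+d)/2\le y\le1+d/2.\end{cases}$$
This is a sawtooth with $M+2$ corners. The difference $\phi=w^d-w$ satisfies $(f,\phi)=md+o(d)$ and $Q(\phi)\le\|\phi\|_2\|\phi'\|_2=O(d^{3/2})$. Hence $Q(w^d)=Q(w)-2md+o(d)$.

Let $u(x)=w^{d(1-x/\ell)}$ for $x<\ell$, and $u(x)=w$ for $x\ge\ell$. For $x<\ell$, $|u_x|$ equals $d/\ell$ on a set of measure $1$ and vanishes elsewhere. Choose $\ell=d/\sqrt{2\e}$, which is less than $L$ for small $d$. Then
$$\EE(u)-\EE(w)=-4\pi\beta md+\frac{d^2}\ell+2\e\ell+o(d)=4\pi\beta d\,\big(\sqrt{2K}-m\big)+o(d).$$
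This proves Theorem \ref{T3}(ii).

\subsection{Stability}

\begin{lemma}\label{L6}
Divide $(0,1)$ into $\nu+1$ intervals, and let $\Pi$ be the projection onto the functions constant on each of them. Then $\|\Pi f\|_{L^2(0,1)}^2\le m^2\nu$.
\end{lemma}

\begin{proof}
For $\nu=0$, use $\int_0^1f=0$. For $\nu\ge2$, use $\int_0^1f^2=1<2m^2$.

For $\nu=1$, let $t$ be the division point. By symmetry we may assume $t\le1/2$. We must show that
$$\Big(\int_0^tf\Big)^2\le m^2\,t(1-t).$$
If $t\le0.07$, the Cauchy--Schwarz inequality bounds the left side by $t\int_0^{1/2}f^2=t/2$. This suffices, since $0.93\,m^2>1/2$.

Otherwise put $z=1/2-t\le0.43$. Since $f(1/2)=0$ and $-f'=2/\sin\pi y\ge2$, we have $0\le\int_0^tf\le m/2-z^2$. The inequality $(m/2-z^2)^2\le m^2(1/4-z^2)$ holds whenever $z^2\le m-m^2$. This is the case, because $m-m^2>0.19>0.43^2$.
\end{proof}

\begin{lemma}\label{L7}
For every $K'>m^2/2$ there is $\eta>0$ with the following property. If $v$ is a sawtooth with $N>M$ corners and $\|v-w\|_\infty\le\eta$, then
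$$\|\Pi_v\Lambda v\|_2^2\le K'(N-M).$$
\end{lemma}

\begin{proof}
Suppose that a sequence of sawtooth functions $v_n$ violates the inequality and converges uniformly to $w$. Since $\|\Lambda v_n\|_2^2=h$, the numbers of corners are bounded. Along a subsequence they equal some $N>M$, and the corners converge. As in Lemma \ref{L3}, $v_n'\to w'$ and $\Lambda v_n\to-f$ in $L^2$.

It follows that each corner of $w$ is the limit of an odd number of corners of $v_n$. Any other point is the limit of an even number of them. Let $\nu_i$ be the number of distinct limit points inside the $i$-th twin of $w$. Then $2\sum_i\nu_i\le N-M$.

The twins of $v_n$ whose length tends to zero contribute $o(1)$ to $\|\Pi_{v_n}\Lambda v_n\|_2^2$. On the other twins the averages of $\Lambda v_n$ converge. By Lemma \ref{L6},
$$\lim_n\|\Pi_{v_n}\Lambda v_n\|_2^2\le m^2\sum_i\nu_i\le\frac{m^2}2(N-M)<K'(N-M),$$
a contradiction.
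\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix $K'\in(m^2/2,K)$ and take $\eta<1/2$ as in Lemma \ref{L7}. Let $\|u-w\|_\infty\le\eta$. The values of $u(x)$ at the corners of $w$ go alternately up and down, so $M(u)\ge M$.

Suppose first that $M(u)\ge M+2$. By Lemma \ref{L3}, $|Q(u_0)-Q(w)|\le4h\eta$. Hence $\EE(u)-\EE(w)\ge2\e L-8\pi\beta h\eta$, which is positive after decreasing $\eta$.

Suppose now that $M(u)=M$, and let $\Psi(x)=(qh-Q(u(x)))_+$. At regular points with $N(x)=M$, $\Psi$ vanishes by \eqref{1D}. So $\Psi'=0$ at almost all of these points. At almost all other points, Lemmas \ref{L3} and \ref{L7} give $|\Psi'|\le2\|u_x\|_2\sqrt{K'(N-M)}$. Integrating from $0$ to a zero of $\Psi$, we find $2\pi\beta\,\Psi(0)\le(K'/K)^{1/2}F(u)$. By \eqref{split},
$$\EE(u)\ge\EE(w)+\big(1-(K'/K)^{1/2}\big)F(u).$$
If $\EE(u)=\EE(w)$, then $F(u)=0$, and $u$ is a translate of $w$ by \eqref{1D}.
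\end{proof}

\section{Periodicity of the minimizers: the full subcritical regime}\label{S6}

We now prove Theorem \ref{T1}. Write $u(x,y)=\bar a\,\tilde u(x/L,y/\bar a)$. Then $\EE(u)=\beta\bar a^2\FF_\gamma(\tilde u)$, where, dropping the tilde,
$$\FF_\gamma(u)=\|u_0\|_{H^{1/2}}^2+\gamma\,S(u)+c_0\int_0^1N\,dx,\qquad S(u)=\int_0^1\!\!\int_0^Hu_x^2 .$$
Here $H=\bar M$ and $\gamma=\gamma(\sigma)=(c_0\sigma^3)^{-1/2}$. The laminate with $M$ corners has energy $e(M)=c_0(H^2/M+M)\ge2c_0H$.

\subsection{The critical value}

Consider the set of all $\gamma>0$ such that
\begin{equation}\label{good}
\FF_\gamma(u)\ge2c_0H\qquad\text{for all }H>0\text{ and all admissible }u .
\end{equation}
This set is closed in $(0,\infty)$, and it contains every number larger than one of its elements. By \eqref{ideal}, it contains $\gamma(\sigma_0)$. By Theorem \ref{T3}(ii) with $M=H=2$, it does not contain $\gamma(\sigma)$ if $\sigma>\sigma_c$. It is therefore a half-line $[\gamma_*,\infty)$, and we define $\sigma_*\in[\sigma_0,\sigma_c]$ by $\gamma(\sigma_*)=\gamma_*$.

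\subsection{Above the critical value}

Let $\gamma<\gamma_*$. There are $H_0$, $\eta_0\in(0,1/2)$ and a function $u$ of period $H_0$ with $\FF_\gamma(u)\le2c_0H_0(1-2\eta_0)$.

Given $H$, let $n=\lceil H/H_0\rceil$ and $a=H/(nH_0)\le1$. The function $a\,u(x,y/a)$ is $H$-periodic. Its energy on $[0,1]\times[0,H]$ is at most
$$n\FF_\gamma(u)\le2c_0(H+H_0)(1-2\eta_0).$$
For large $H$ this is at most $(1-\eta_0)\min_Me(M)$. By \eqref{param} and \eqref{1D}, part (ii) follows.

\subsection{Below the critical value}

Let $\sigma\le\sigma_1<\sigma_*$, so that $\gamma\ge\gamma(\sigma_1)>\gamma_*$. By Theorem \ref{T2} we may assume $\sigma\ge0.1$. By \eqref{param}, $H$ is then as large as we wish if $\e L^2/h^3$ is small. Let $u$ be a minimizer and $M=M(u)$.

We first show that
\begin{equation}\label{equi}
c_0\int_0^1(N-M)\,dx\le\gamma\,S(u).
\end{equation}
Choose a regular $x^*$ with $N(x^*)=M$. For $0<\theta\le1$, let $u^\theta(x)=u(\min\{x/\theta,x^*\})$. Comparison with $u^1$ shows that $u$ does not depend on $x$ for $x\ge x^*$. Consequently,
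$$0\le\FF_\gamma(u^\theta)-\FF_\gamma(u)=\Big(\frac1\theta-1\Big)\gamma\,S(u)-(1-\theta)\,c_0\int_0^1(N-M)\,dx .$$
Dividing by $1-\theta$ and letting $\theta\uparrow1$ gives \eqref{equi}.

Next we apply \eqref{good}, with the constant $\gamma_*$, to $a^{-1}u(x,ay)$:
$$\|u_0\|_{H^{1/2}}^2+\frac{\gamma_*}a\,S(u)+c_0a^2\int_0^1N\,dx\ge2c_0aH .$$
For an even integer $M'$ and $a=H/M'$, this can be rewritten as
\begin{equation}\label{last}
\FF_\gamma(u)\ge e(M')+c_0(1-a^2)\int_0^1(N-M')\,dx+\Big(\gamma-\frac{\gamma_*}a\Big)S(u).
\end{equation}

Recall that $M_-\le H<M_-+2$. We distinguish two cases.
\begin{itemize}
\item If $M\ge M_-+2$, take $M'=M_-+2$. Then $a<1$, and the middle term in \eqref{last} is nonnegative.
\item If $M\le M_-$, take $M'=M_-$. Then $a\ge1$, and by \eqref{equi} the middle term is at least $-(a^2-1)\gamma\,S(u)$.
\end{itemize}
In both cases $|a-1|\le2/(H-2)$, and
$$e(M')\ge\FF_\gamma(u)\ge e(M')+\Big(\gamma\min\{1,2-a^2\}-\frac{\gamma_*}a\Big)S(u).$$
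The last bracket is positive once $H$ exceeds a number that depends only on $\sigma_1$. Hence $S(u)=0$, and $u$ is an optimal laminate by \eqref{1D}. This proves Theorem \ref{T1}.\qed

\appendix
\section{The Fourier transform of the kernel}

We prove the bound on $\hat k$ used in Lemma \ref{L1}. For $\alpha>0$ let
$$j_\alpha(r)=\frac{\sinh\big(\alpha(1-|r|)_+\big)}{4\alpha\cosh^2(\alpha/2)} .$$
In the sense of distributions,
$$-j_\alpha''+\alpha^2j_\alpha=\frac{2\cosh\alpha\;\delta_0-\delta_1-\delta_{-1}}{4\cosh^2(\alpha/2)},$$
where $\delta_t$ is the Dirac mass at $t$. Therefore
\begin{equation}\label{jhat}
\hat\jmath_\alpha(\xi)=\frac1{\xi^2+\alpha^2}\Big(1-\frac{\cos^2(\xi/2)}{\cosh^2(\alpha/2)}\Big).
\end{equation}

For $0<\theta<1$, the substitution $t=(1+e^{-2z})^{-1}$ and Euler's reflection formula give
$$\int_0^\infty\frac{\cosh2\theta z}{\cosh^2z}\,dz=\frac12\int_\R\frac{e^{2\theta z}}{\cosh^2z}\,dz=\int_0^1\Big(\frac t{1-t}\Big)^\theta dt=\frac{\pi\theta}{\sin\pi\theta}.$$
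Taking $\theta=1-r$, we find for $0<r<1$
$$-\frac2\pi\int_0^\infty j_\alpha'(r)\,d\alpha=\frac1{2\pi}\int_0^\infty\frac{\cosh\alpha(1-r)}{\cosh^2(\alpha/2)}\,d\alpha=\frac{1-r}{\sin\pi r}=-k'(r).$$
All the functions involved are even and vanish for $|r|\ge1$. Hence $k=\frac2\pi\int_0^\infty j_\alpha\,d\alpha$.

Since $j_\alpha\ge0$ and $k$ is integrable, we may integrate \eqref{jhat} in $\alpha$. For $\xi\neq0$ this gives
$$\frac1{|\xi|}-\hat k(\xi)=\frac2\pi\cos^2\frac\xi2\int_0^\infty\frac{d\alpha}{(\xi^2+\alpha^2)\cosh^2(\alpha/2)} .$$
The right side is nonnegative and vanishes at the odd multiples of $\pi$.

\end{document}
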